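\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of Poisson statistics on regular graphs]{A short proof of Poisson eigenvalue statistics for random Schr\"odinger operators on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Localization of a random Schr\"odinger operator is expected to appear in finite volume as Poisson statistics of the eigenvalues. On graphs of degree at most $K+1$, Geisinger proved this under the assumption that a fractional moment of the Green function decays exponentially with rate at least $43\ln K$.

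We give a short self-contained proof of this theorem, valid for every rate larger than $\ln K$. We tune the potential at one vertex so that a prescribed energy becomes an eigenvalue. With high probability this adds exactly one eigenvalue to a microscopic window, and spectral averaging turns this fact into the differential equation of the Poisson generating function. The proof needs no auxiliary point process, no bounds on eigenvectors, and no Minami estimate.
\end{abstract}

\maketitle

\section{Introduction}

The spectral type of a random operator on an infinite graph is believed to be reflected in the eigenvalues of its finite approximations. At energies where the operator is localized, the eigenvalues should form a Poisson process on the scale of their mean spacing.

This was established by Molchanov in one dimension \cite{Mol81} and by Minami for the Anderson model on $\Z^d$ \cite{Min96}; see \cite{GerKlo14} for refinements and \cite{AizWar06} for finite subtrees of a regular tree. Minami cuts a large cube into independent smaller ones. Localization shows that the cuts do little harm, and the estimate now named after him shows that a small cube rarely contributes two eigenvalues.

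The natural finite approximations of an infinite regular tree are random regular graphs. For large degree and Gaussian disorder they have a mobility edge \cite{LiuLop26}. Minami's decomposition is not available on these graphs, because every small set has a boundary comparable to its volume. Geisinger \cite{Gei15} overcame this obstacle and proved Poisson statistics on all graphs of degree at most $K+1$, provided a fractional moment of the Green function decays with rate at least $43\ln K$. He derives exponential bounds on eigenvectors, matches these with eigenvectors on balls of logarithmic radius, and selects one vertex from each cluster of matching balls. The Minami estimate and the Chen--Stein method are then applied to the selected vertices. We know of no other proof of this theorem.

Here we give a proof that works directly with the number $N$ of eigenvalues in a microscopic window. A random variable is Poisson distributed exactly if its size-biased version has the law of $N+1$. In the Anderson model size-biasing can be carried out explicitly: one picks a vertex $x$ and an energy $\lambda$ in the window, and resets the potential at $x$ so that $\lambda$ becomes an eigenvalue. Two facts remain to be checked. The reset usually raises $N$ by one, and the total weight of all choices of $x$ and $\lambda$ is almost deterministic. Both follow from the resolvent identity.

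The tools are classical. Poisson approximation by size-biasing belongs to the Chen--Stein method \cite{Che75,BarHolJan92}. The averaging over one potential value goes back to Wegner \cite{Weg81} and to Simon and Wolff \cite{SimWol86}, and the latter also introduced square summability of the Green function as a criterion for localization. Resonances between the potential and the self-energy are central in \cite{AizWar13}. Closest to our starting point is the proof of the Minami estimate by Combes, Germinet, and Klein \cite{ComGerKle09}, who expand one factor of $N(N-1)$ over the vertices and control the other by rank-one interlacing. We use the same expansion, but keep an identity where they need only an inequality. In recent work, Han obtains Poisson statistics in one dimension from phase crossings instead of the Minami estimate \cite{Han26a}, and uses a one-row averaging identity for non-Hermitian band matrices \cite{Han26b}.

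Section~\ref{sec:main} contains the setting and the results. In Section~\ref{sec:strategy} we reduce the theorem to three propositions, which are proved in Sections~\ref{sec:general} and~\ref{sec:tuned}.

\section{Main result}
\label{sec:main}

Let $\G_n$ be a simple, undirected, connected graph with $n\geq2$ vertices, where $n$ runs through an infinite subset of $\N$. We write $d$ for the graph distance and $B_r(x)=\{y: d(x,y)\leq r\}$. We assume that for some fixed $K\geq2$
\begin{equation}
\label{volume}
|B_r(x)|\leq 3K^r\,,\qquad x\in\G_n\,,\quad r\in\N_0\,.
\end{equation}
This holds whenever all degrees are at most $K+1$.

On $\ell^2(\G_n)$ we consider the operator
\[
(H_n\phi)(x)=-\sum_{y\,:\,d(x,y)=1}\phi(y)+v_x\,\phi(x)\,,\qquad v_x=\alpha\,\omega_x\,.
\]
Here $\alpha>0$ is fixed, and the $\omega_x$ are independent and identically distributed with a bounded, compactly supported density. We fix a bounded Borel version $p$ of the density of $v_x$ that vanishes outside an interval $[-L,L]$. No continuity of $p$ is assumed.

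Let $E_1,\dots,E_n$ be the eigenvalues of $H_n$, and let $N(J)$ be the number of them in a set $J$, counted with multiplicity. The local statistics at an energy $E$ is described by the point process
\[
\nu_n^{(E)}=\sum_{j=1}^n\delta_{n(E_j-E)}\,,\qquad\text{so that}\qquad \nu_n^{(E)}(I)=N(I_n)\,,\quad I_n=E+I/n\,.
\]

The localization assumption is that of \cite{Gei15} and concerns the Green function $G_n(x,y;z)=\langle\delta_x,(H_n-z)^{-1}\delta_y\rangle$. We suppose that there are a bounded open interval $I_0$ and constants $s\in(0,1)$, $C_s$, $\mu_s$, and $n_0$ such that
\begin{equation}
\label{fracmom}
\E\left[|G_n(x,y;\lambda+i\zeta)|^s\right]\leq C_s\,e^{-\mu_s d(x,y)}
\end{equation}
for all $n\geq n_0$, $x,y\in\G_n$, $\lambda\in I_0$, and $\zeta>0$. Such bounds hold, for example, at large disorder \cite{AizMol93,Aiz94}.

\begin{theorem}
\label{thm:main}
Assume \eqref{volume}, and assume \eqref{fracmom} with $\mu_s>\ln K$. Let $E\in I_0$ and let $I$ be a finite union of bounded intervals. Then
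\[
\lim_{n\to\infty}\ \sup_{t\geq0}\ \left|\E\left[e^{-t\nu_n^{(E)}(I)}\right]-\exp\left(-\E\big[\nu_n^{(E)}(I)\big]\left(1-e^{-t}\right)\right)\right|=0\,.
\]
\end{theorem}

For a single interval $I$ and $\mu_s\geq43\ln K$ this is \cite[Theorem~1]{Gei15}. To state a consequence for the whole process, call $(\G_n)$ \emph{locally tree-like} if, for each $r$, the fraction of vertices $x$ for which $B_r(x)$ induces a ball of radius $r$ of the $(K+1)$-regular tree, centered at $x$, tends to one. Random regular graphs have this property in probability \cite{Kay81}.

\begin{corollary}
\label{cor:process}
Under the assumptions of Theorem~\ref{thm:main}, every subsequence has a further subsequence along which $\nu_n^{(E)}$ converges in distribution to a Poisson process whose intensity is a multiple of Lebesgue measure.

If $(\G_n)$ is locally tree-like, then the density of states measure of the corresponding operator on the tree has a continuous density $D$ on $I_0$, and the full sequence $\nu_n^{(E)}$ converges to the Poisson process with intensity $D(E)\,d\tau$.
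\end{corollary}

We add two remarks. First, $\mu_s>\ln K$ is the condition that makes \eqref{fracmom} summable over the tree, and under which pure point spectrum is proved there \cite{Aiz94}. In \cite{Gei15} it is singled out as the desirable condition, apparently beyond the reach of the method of that paper. Second, the intensity in Corollary~\ref{cor:process} is the one conjectured in \cite{Gei15} for random regular graphs. The corollary is derived in the appendix and plays no role in the proof of the theorem.

\section{Strategy of proof}
\label{sec:strategy}

From now on the assumptions of Theorem~\ref{thm:main} are in force, $n\geq n_0$, and we write $H=H_n$ and $G=G_n$. Let $\hat H_x$ be the matrix $H$ with row and column $x$ deleted, and let $a_x$ be the indicator function of the neighbors of $x$. Cramer's rule and the Schur complement formula give
\begin{equation}
\label{schur}
\gamma_x(z):=G(x,x;z)=\frac{\det(\hat H_x-z)}{\det(H-z)}=\frac1{v_x-\Sigma_x(z)}
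\end{equation}
with the self-energy
\[
\Sigma_x(z)=z+\langle a_x,(\hat H_x-z)^{-1}a_x\rangle\,.
\]
This is a rational function of $z$ that does not depend on $v_x$. For fixed $\lambda\in\R$, both determinants in \eqref{schur} are nonzero polynomials in the potential. So almost surely $H-\lambda$ is invertible, $\gamma_x(\lambda)\neq0$, and $\Sigma_x(\lambda)$ is finite. We use this without further mention.

The \emph{tuned operator} $H^{x,\lambda}$ is obtained from $H$ by replacing $v_x$ with $\Sigma_x(\lambda)$. By \eqref{schur}, it has $\lambda$ as an eigenvalue. Let $N^{x,\lambda}(J)$ be the number of its eigenvalues in $J$. The first proposition is an exact formula for the size-biased law of $N(J)$.

\begin{proposition}
\label{pro:average}
For every bounded Borel set $J$ and every function $h:\N_0\to[0,1]$,
\[
\E\left[N(J)\,h(N(J))\right]=\int_J\sum_{x\in\G_n}\E\left[p(\Sigma_x(\lambda))\,h\big(N^{x,\lambda}(J)\big)\right]d\lambda\,.
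\]
\end{proposition}

In particular, $h=1$ gives
\begin{equation}
\label{mean}
\E\left[N(J)\right]=n\int_J\E\left[S_n(\lambda)\right]d\lambda\,,\qquad S_n(\lambda)=\frac1n\sum_{x\in\G_n}p(\Sigma_x(\lambda))\,.
\end{equation}
The other two propositions say that tuning adds one eigenvalue and that the weight $S_n$ is self-averaging.

\begin{proposition}
\label{pro:add}
Let $\epsilon_n$ be the supremum of $\p\left[N^{x,\lambda}(I_n)\neq N(I_n)+1\right]$ over all $x\in\G_n$ and all interior points $\lambda$ of $I_n$. Then $\epsilon_n\to0$.
\end{proposition}

\begin{proposition}
\label{pro:lln}
Let $\epsilon_n'=\sup_{\lambda\in I_0}\E\big|S_n(\lambda)-\E[S_n(\lambda)]\big|$. Then $\epsilon_n'\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be so large that $I_n\subset I_0$. Write $N=N(I_n)$, $N^{x,\lambda}=N^{x,\lambda}(I_n)$, $m=\E[N]$, and $\Phi(q)=\E[q^N]$ for $0<q\leq1$. We apply Proposition~\ref{pro:average} with $h(0)=0$ and $h(k)=q^{k-1}$ for $k\geq1$. Together with \eqref{mean} this yields
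\begin{align*}
\Phi'(q)-m\Phi(q)={}&\int_{I_n}\sum_{x\in\G_n}\E\left[p(\Sigma_x(\lambda))\left(h(N^{x,\lambda})-h(N+1)\right)\right]d\lambda\\
&+n\int_{I_n}\E\left[\big(S_n(\lambda)-\E[S_n(\lambda)]\big)\,q^N\right]d\lambda\,.
\end{align*}
Since $n|I_n|=|I|$, the right-hand side is at most $|I|(\|p\|_\infty\epsilon_n+\epsilon_n')$ in absolute value. Using $\Phi(1)=1$ we obtain
\[
\left|e^{-m(1-q)}-\Phi(q)\right|=\left|\int_q^1e^{-m(r-q)}\left(\Phi'(r)-m\Phi(r)\right)dr\right|\leq|I|\left(\|p\|_\infty\epsilon_n+\epsilon_n'\right).
\]
This bound is independent of $q=e^{-t}$ and tends to zero by Propositions~\ref{pro:add} and~\ref{pro:lln}.
\end{proof}

The next section provides two elementary estimates. The three propositions are then proved in Section~\ref{sec:tuned}.

\section{Two general estimates}
\label{sec:general}

Below, $C$ denotes constants that do not depend on $n$, on vertices, on energies in $I_0$, or on the radius $R\in\N$. We set
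\[
\theta=Ke^{-\mu_s}<1\,,\qquad \kappa=3K+L+\sup_{\lambda\in I_0}|\lambda|\,,
\]
so that $\|H-\lambda\|\leq\kappa$ for $\lambda\in I_0$. We write $g_x^\lambda=(H-\lambda)^{-1}\delta_x$ for a column of the Green function, $\|\cdot\|$ for the $\ell^2$-norm, and $\chi_{x,R}$ for the indicator function of $\G_n\setminus B_R(x)$. The localization assumption enters only through the following lemma.

\begin{lemma}
\label{lem:tail}
For $\lambda\in I_0$ we have $\E\|g_x^\lambda\|^s\leq C$ and $\E\|\chi_{x,R}\,g_x^\lambda\|^s\leq C\theta^R$.
\end{lemma}

\begin{proof}
By Fatou's lemma, \eqref{fracmom} also holds for $\zeta=0$. Since $\|\phi\|^s\leq\sum_y|\phi(y)|^s$, it follows from \eqref{volume} that the two expectations are bounded by $3C_s\sum_{r\geq0}\theta^r$ and $3C_s\sum_{r>R}\theta^r$, respectively.
\end{proof}

The second lemma says that $\Sigma_x(\lambda)$ has a bounded density. It is needed only because $p$ may be discontinuous.

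\begin{lemma}
\label{lem:density}
For $\lambda\in I_0$ and every Borel function $f\geq0$ we have $\E\left[f(\Sigma_x(\lambda))\right]\leq C\int_\R f$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_x(\lambda)$ and $g=g_x^\lambda$, so that $\Sigma=v_x-1/g(x)$. For $w\neq x$ we have $\partial g(x)/\partial v_w=-g(w)^2$, and hence $\partial\Sigma/\partial v_w=-g(w)^2/g(x)^2$. By \eqref{schur}, $\Sigma$ is a ratio of two affine functions of $v_w$, so it is constant or injective in $v_w$. Substituting $\Sigma$ for $v_w$ in the integral over $v_w$ gives
\begin{equation}
\label{substitution}
\E\left[f(\Sigma)\,\frac{g(w)^2}{g(x)^2}\right]\leq\|p\|_\infty\int_\R f\,.
\end{equation}
Now choose a neighbor $y$ of $x$ and let $W=B_1(y)\setminus\{x\}$. The equation $((H-\lambda)g)(y)=0$ reads
\[
g(x)=\sum_{w\in W}\langle\delta_y,(H-\lambda)\delta_w\rangle\,g(w)\,.
\]
By the Cauchy--Schwarz inequality, $1\leq\kappa^2\sum_{w\in W}g(w)^2/g(x)^2$. Summing \eqref{substitution} over the at most $3K$ vertices of $W$ proves the claim.
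\end{proof}

\section{The tuned operator}
\label{sec:tuned}

\subsection{Proof of Proposition~\ref{pro:average}: Spectral averaging}

Fix $x$ and the potential at all other vertices. For $v_x=t$, let $\sigma_{x,t}$ be the spectral measure of $H$ at $\delta_x$ and let $N_t$ be the value of $N(J)$. The function $\Sigma_x$ has finitely many poles, and between them $\Sigma_x'\geq1$. Reading off the residues of $\gamma_x(z)=1/(t-\Sigma_x(z))$ we find
\[
\sigma_{x,t}(J)=\sum_{\lambda\in J\,:\,\Sigma_x(\lambda)=t}\frac1{\Sigma_x'(\lambda)}\,.
\]
The substitution $t=\Sigma_x(\lambda)$, made on each interval between the poles, therefore gives
\[
\int_\R p(t)\,\sigma_{x,t}(J)\,h(N_t)\,dt=\int_Jp(\Sigma_x(\lambda))\,h\big(N^{x,\lambda}(J)\big)\,d\lambda\,.
\]
We average over the remaining potential and sum over $x$. Since $\sum_x\sigma_{x,v_x}(J)=N(J)$, this proves the proposition. \qed

\subsection{Proof of Proposition~\ref{pro:add}: Adding one eigenvalue}

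Let $n$ be so large that the closure of $I_n$ lies in $I_0$. Fix $x$ and an interior point $\lambda$ of $I_n$. By an \emph{endpoint} we mean an endpoint of a component of $I_n$. The number of endpoints does not depend on $n$, and almost surely none of them is an eigenvalue of $H$. For each endpoint $c$ the resolvent identity gives
\begin{equation}
\label{resolvent}
G(y,x;c)-G(y,x;\lambda)=(c-\lambda)\,\langle g_y^c,g_x^\lambda\rangle\,.
\end{equation}

We first show that $N^{x,\lambda}(I_n)=N(I_n)+1$ provided
\begin{equation}
\label{close}
\|g_x^c-g_x^\lambda\|<1/\kappa\qquad\text{for every endpoint $c$.}
\end{equation}
Since $\|g_x^\lambda\|\geq1/\kappa$, condition \eqref{close} implies $\langle g_x^c,g_x^\lambda\rangle>0$. So by \eqref{resolvent} with $y=x$, the difference $\gamma_x(c)-\gamma_x(\lambda)$ is nonzero and has the sign of $c-\lambda$.

Tuning adds $-1/\gamma_x(\lambda)$ to the potential at $x$. Hence
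\[
\frac{\det(H^{x,\lambda}-z)}{\det(H-z)}=1-\frac{\gamma_x(z)}{\gamma_x(\lambda)}\,.
\]
No endpoint is a zero or a pole of this function. For a component $J$ of $I_n$ with endpoints $a\leq b$, the difference $N^{x,\lambda}(J)-N(J)$ is the number of its zeros minus the number of its poles in $J$. By the spectral theorem, $\gamma_x$ has positive derivative except at simple poles, where it jumps from $+\infty$ to $-\infty$. Thus all zeros are simple, and as $z$ increases, the indicator $\one[\gamma_x(z)>\gamma_x(\lambda)]$ steps up at each zero and down at each pole. Therefore
\begin{align*}
N^{x,\lambda}(J)-N(J)&=\one[\gamma_x(b)>\gamma_x(\lambda)]-\one[\gamma_x(a)>\gamma_x(\lambda)]\\
&=\one[b>\lambda]-\one[a>\lambda]=\one[\lambda\in J]\,.
\end{align*}
Summing over the components gives $N^{x,\lambda}(I_n)=N(I_n)+1$.

It remains to see that \eqref{close} is likely. Using \eqref{resolvent} inside $B_R(x)$ we have
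\[
\|g_x^c-g_x^\lambda\|\leq|c-\lambda|\sum_{y\in B_R(x)}\|g_y^c\|\,\|g_x^\lambda\|+\|\chi_{x,R}\,g_x^c\|+\|\chi_{x,R}\,g_x^\lambda\|\,.
\]
The power $s/2$ is subadditive, so the Cauchy--Schwarz inequality and Lemma~\ref{lem:tail} give
\[
\E\|g_x^c-g_x^\lambda\|^{s/2}\leq C\left(K^R|c-\lambda|^{s/2}+\theta^{R/2}\right).
\]
Since $|c-\lambda|\leq\operatorname{diam}(I)/n$, Markov's inequality yields $\epsilon_n\leq C(K^Rn^{-s/2}+\theta^{R/2})$, where $C$ now also depends on $I$. We let $n\to\infty$ and then $R\to\infty$. \qed

\subsection{Proof of Proposition~\ref{pro:lln}: Self-averaging}

Let $f\in C_c^1(\R)$, and let $C_f$ denote constants that may also depend on $f$. For $|t|\leq L$ and real $\gamma,\gamma'\neq0$ we have
\begin{equation}
\label{holder}
\left|f(t-1/\gamma)-f(t-1/\gamma')\right|\leq C_f\,|\gamma-\gamma'|^{s/2}\,.
\end{equation}
Indeed, $\gamma\mapsto f(t-1/\gamma)$ vanishes in a neighborhood of $0$ that is independent of $t$. So this function and its derivative $\gamma^{-2}f'(t-1/\gamma)$ are bounded uniformly in $t$.

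Fix $\lambda\in I_0$ and omit it from the notation. For given $x$, let $\tilde v$ agree with $v$ on $B_R(x)$ and be sampled independently outside this ball. A tilde marks quantities computed with $\tilde v$, which has the same law as $v$. The resolvent identity gives
\[
|\gamma_x-\tilde\gamma_x|=\Big|\sum_{y\notin B_R(x)}g_x(y)\,(\tilde v_y-v_y)\,\tilde g_x(y)\Big|\leq2L\,\|\chi_{x,R}\,g_x\|\,\|\chi_{x,R}\,\tilde g_x\|\,.
\]
Hence $\E|\gamma_x-\tilde\gamma_x|^{s/2}\leq C\theta^R$ by the Cauchy--Schwarz inequality and Lemma~\ref{lem:tail}. Define
\[
Y_x=\E\left[f(\Sigma_x)\,\big|\,(v_y)_{y\in B_R(x)}\right]=\E\big[f(\tilde\Sigma_x)\,\big|\,v\big]\,.
\]
Jensen's inequality and \eqref{holder} with $t=v_x=\tilde v_x$ give $\E|f(\Sigma_x)-Y_x|\leq C_f\theta^R$. With Lemma~\ref{lem:density}, applied to $|p-f|$, we obtain
\[
\E\left|p(\Sigma_x)-Y_x\right|\leq C\|p-f\|_{L^1}+C_f\,\theta^R\,.
\]
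The variables $Y_x$ are bounded by $\|f\|_\infty$, and $Y_x$ and $Y_y$ are independent if $d(x,y)>2R$. By \eqref{volume}, the variance of $n^{-1}\sum_xY_x$ is thus at most $3K^{2R}\|f\|_\infty^2/n$. It follows that
\[
\epsilon_n'\leq C\|p-f\|_{L^1}+C_f\left(\theta^R+K^Rn^{-1/2}\right).
\]
We let $n\to\infty$, then $R\to\infty$, and finally $f\to p$ in $L^1(\R)$. \qed

\medskip

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{The limiting process}

We use Kallenberg's criterion \cite[Proposition~3.22]{Res87}. Let $\nu$ be a simple point process on $\R$ with locally finite, non-atomic intensity. Point processes $\nu_n$ converge in distribution to $\nu$ if $\E[\nu_n(I)]\to\E[\nu(I)]$ and $\p[\nu_n(I)=0]\to\p[\nu(I)=0]$ for all finite unions $I$ of bounded intervals.

\begin{proof}[Proof of Corollary~\ref{cor:process}]
By \eqref{mean}, the function $D_n=\E[S_n]\leq\|p\|_\infty$ is a density of the measure $J\mapsto\E[N(J)]/n$. For $c,\lambda\in I_0$ and $f\in C_c^1(\R)$, Lemmas~\ref{lem:tail} and~\ref{lem:density} together with \eqref{resolvent} and \eqref{holder} give
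\[
|D_n(c)-D_n(\lambda)|\leq C\|p-f\|_{L^1}+C_f\,|c-\lambda|^{s/2}\,.
\]
So the $D_n$ are uniformly equicontinuous on $I_0$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $D_n$ converges uniformly on $I_0$ to a continuous function $D$. Along it,
\[
\E\big[\nu_n^{(E)}(I)\big]=\int_ID_n(E+\tau/n)\,d\tau\to D(E)\,|I|\,.
\]
Letting $t\to\infty$ in the uniform bound of Theorem~\ref{thm:main} gives $\p[\nu_n^{(E)}(I)=0]\to e^{-D(E)|I|}$. By Kallenberg's criterion the limit is the Poisson process with intensity $D(E)\,d\tau$.

Now let $(\G_n)$ be locally tree-like. The $k$-th moment of $D_n(\lambda)\,d\lambda$ is the average over $x$ of $\E\langle\delta_x,H^k\delta_x\rangle$. These terms are uniformly bounded and depend only on the subgraph induced on $B_k(x)$, so the moments converge to those of the density of states measure on the tree. All these measures are supported in one compact interval, so they converge weakly (compare \cite{Kay81,Gei13}). Hence every limit $D$ is a continuous density of the tree measure on $I_0$. Such a density is unique, and the full sequence converges.
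\end{proof}

\end{document}
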